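\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{tikz}
\newcommand{\R}{\mathbb{R}}

\DeclareMathOperator{\vol}{vol}


\title[A short disproof of a conjecture of Larman and Rogers]{A short
  disproof of a conjecture of Larman and Rogers by comparing chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 51K99}

\begin{document}

\begin{abstract}
  Oliveira and Vallentin showed that a measurable set avoiding
  distance~1 can fill more than a fraction~$(1/2)^n$ of the unit ball
  of~$\R^n$ whenever~$n \geq 2$, and a fraction~$(2 - o(1))(1/2)^n$
  as~$n \to \infty$. We derive both results from a comparison of two
  intervals, which works in all dimensions at once and needs neither
  numerical computation nor a concentration inequality.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

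In~1972, Larman and Rogers~\cite[Conjecture~1]{LarmanR1972} proposed
that a closed subset of the unit ball of~$\R^n$ that \textit{avoids
distance~1}, that is, has no two points at distance~1, must fill less
than a fraction~$(1/2)^n$ of the ball. This is the fraction filled by
a ball of radius~$1/2$. The planar case also appears in the problem
book of Croft, Falconer, and Guy~\cite[page~178]{CroftFG1991}.

Oliveira and Vallentin~\cite{OliveiraV2019} found a counterexample for
every~$n \geq 2$. They express its volume as a sum of two integrals,
evaluate these for~$n = 2$ and~$3$, apply a concentration inequality
for~$n \geq 15$, and leave the dimensions in between to a direct
check. The construction below is theirs; the contribution of this note
is the proof of the volume bound, which becomes immediate when the set
is sliced by lines parallel to its axis rather than by hyperplanes
orthogonal to it.

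Denote by~$B_n$ the open unit ball of~$\R^n$ and fix any
number\footnote{In~\cite{OliveiraV2019} the choice
  is~$a = (1 + \sqrt{10})/6$. It is covered here, since it lies
  between~$2/3$ and~$5/6$.}~$a$ with~$1/2 < a < \sqrt{3}/2$. Consider
the open ball~$D_n$ with center~$(a, 0, \ldots, 0)$ and radius~$1/2$,
and put
\[
  C_n = \{\, x \in B_n : x_1 > 1/2\,\},\qquad
  T_n = C_n \cap D_n,\qquad
  S_n = T_n \cup -T_n.
\]
Distances within~$T_n$ or within~$-T_n$ are less than~1,
because~$T_n \subseteq D_n$. Distances between~$T_n$ and~$-T_n$ are
greater than~1, because the first coordinates already differ by more
than~1. So~$S_n$ is an open subset of~$B_n$ that avoids distance~1. We
claim that
\begin{equation}
  \label{eq:main}
  \frac{\vol S_n}{\vol B_n} > (1/2)^n\qquad\text{for all~$n \geq 2$,}
\end{equation}
which refutes the conjecture\footnote{By inner regularity of the
  Lebesgue measure, the strict inequality~\eqref{eq:main} also holds
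  for some compact subset of~$S_n$.}. Since~$\vol S_n = 2 \vol T_n$
and~$\vol D_n = (1/2)^n \vol B_n$, the claim is that the cap~$C_n$
contains more than half of~$D_n$. This can be seen one chord at a
time; see Figure~\ref{fig:chord}.

\begin{figure}[t]
  \begin{center}
    \begin{tikzpicture}[scale=2.7]
      \foreach \angleofcopy in {0,180} {
        \begin{scope}[rotate=\angleofcopy]
          \clip (0,0) circle (1);
          \clip (0.5,-1) rectangle (1,1);
          \fill[black!15] (0.6667,0) circle (0.5);
        \end{scope}
      }
      \draw (0,0) circle (1);
      \draw (0.5,-0.866) -- (0.5,0.866);
      \draw (-0.5,-0.866) -- (-0.5,0.866);
      \draw[dashed] (0.6667,0) circle (0.5);
      \draw (0.2667,0.3) -- (1.0667,0.3);
      \draw[line width=1.6pt] (0.5,0.3) -- (0.9539,0.3);
      \fill (0.6667,0.3) circle (0.022);
      \node[below] at (0.583,0.3) {$p$};
      \node[below] at (0.81,0.3) {$q$};
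      \node at (0.74,-0.14) {$T_n$};
      \node at (-0.74,-0.14) {$-T_n$};
      \node at (0.07,-0.22) {$D_n$};
    \end{tikzpicture}
  \end{center}

  \caption{A horizontal chord of~$D_n$, for~$n = 2$ and~$a = 2/3$. Its
    line meets the cap~$C_n$ in the thick segment, which contains the
    midpoint of the chord and is more than half as long as the
    chord.}\label{fig:chord}
\end{figure}

Take~$y \in \R^{n-1}$ with~$0 < \|y\| < 1/2$ and
let~$h = \sqrt{1/4 - \|y\|^2}$, so that~$0 < h < 1/2$. On the
line~$\{\, (t, y) : t \in \R\,\}$, the ball~$D_n$ and the cap~$C_n$
occupy the intervals
\[
  a - h < t < a + h\qquad\text{and}\qquad 1/2 < t < \sqrt{h^2 + 3/4},
\]
respectively. The second interval extends~$p = a - 1/2 > 0$ to the
left of~$a$ and~$q = \sqrt{h^2 + 3/4} - a > 0$ to the right of~$a$.
As~$h < 1/2$, its length is
\[
  p + q = \sqrt{h^2 + 3/4} - 1/2 > \sqrt{h^2 + h + 1/4} - 1/2 = h.
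\]
Hence the line meets~$T_n$ in an interval of length
\begin{equation}
  \label{eq:chord}
  \min\{p, h\} + \min\{q, h\} > h;
\end{equation}
indeed, either the left-hand side is~$p + q$, or one of its two
positive terms is~$h$. The chord of~$D_n$ has length~$2h$, so more
than half of it lies in~$T_n$. For~$n \geq 2$ the omitted line~$y = 0$
has volume zero, and Fubini's theorem gives
$\vol T_n > (1/2) \vol D_n$. This proves~\eqref{eq:main}.

The same chords give the asymptotic result
of~\cite{OliveiraV2019}. Both~$p$ and~$q$ are at
least~$\delta = \min\{a - 1/2, \sqrt{3}/2 - a\}$, a number
in~$(0, 1/2)$ that depends only on~$a$. By the formula for the length
in~\eqref{eq:chord}, a chord with~$h \leq \delta$ lies entirely
in~$T_n$, while for~$h > \delta$ the part outside~$T_n$ has length at
most
\[
  2(h - \delta) \leq 2\sqrt{h^2 - \delta^2}
  = 2\sqrt{1/4 - \delta^2 - \|y\|^2}.
\]
The right-hand side is the length of the chord that the same line cuts
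from the ball of radius~$\sqrt{1/4 - \delta^2}$ concentric
with~$D_n$. So~$D_n \setminus T_n$ has at most the volume of this
ball\footnote{That the factor~2 comes from a slab around the equator
  of~$D_n$ was observed in~\cite{OliveiraV2019}. Bounding what lies
  outside a slab by a smaller ball is a standard idea; compare the
  estimate for spherical caps in Ball~\cite[Lecture~2]{Ball1997}.},
which is~$(1 - 4\delta^2)^{n/2} \vol D_n = o(\vol D_n)$. Therefore
\[
  \frac{\vol S_n}{\vol B_n} = (2 - o(1)) (1/2)^n
  \qquad\text{as~$n \to \infty$.}
\]

Behind the conjecture of Larman and Rogers stood a question of
L.~Moser and Erd\H{o}s: does every measurable subset of the plane that
avoids distance~1 have upper density less than~$1/4$? This was open
when~\cite{OliveiraV2019} appeared; Ambrus, Csisz\'arik, Matolcsi,
Varga, and Zs\'amboki~\cite{AmbrusCMVZ2024} have since answered it
affirmatively, with the bound~$0.247$. For a recent use of truncated
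balls of radius~$1/2$ to build dense sets avoiding distance~1 in high
dimension, see Davies~\cite{Davies2026}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
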